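\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mat}[2]{\operatorname{M}_{#1}(#2)}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\BS}{\operatorname{BS}}

\begin{document}

\title{Fej\'er--Riesz factorization on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The groups on which every positive semidefinite matrix-valued trigonometric polynomial is a hermitian square are determined within five classes: direct products of two infinite finitely presented groups, Artin groups, finitely presented virtually torsion-free solvable groups, closed $3$-manifold groups, and Kazhdan groups. In each class they are exactly the groups that are virtually free products of copies of $\Z$ and $\Z^2$. Corollaries give the complete list of commutation patterns among unitary variables, and of Bell scenarios, for which positivity always has an exact sum-of-squares certificate.
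\end{abstract}

\maketitle

\section{Introduction}

This article asks for which groups the Fej\'er--Riesz theorem is true. Its main result, Theorem~\ref{thm:main}, gives one and the same answer in five large classes of groups. The principal case says that, up to finite index, the bivariate theorem of Dritschel, Klep, McCullough and Vol\v ci\v c \cite{DKMV} is the only Fej\'er--Riesz theorem on a product of infinite finitely presented groups.

\begin{theorem}\label{thm:intro}
For infinite finitely presented groups $G$ and $H$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Whenever $A=\sum_{\gamma\in G\times H}A_\gamma\gamma$ is a finite sum with $n\times n$ complex coefficients such that
\[
 \sum_\gamma A_\gamma\otimes\pi(\gamma)\succeq0
\]
for all unitary representations $\pi$ of $G\times H$, there is a finite sum $B=\sum_\gamma B_\gamma\gamma$ with $m\times n$ coefficients, for some $m$, such that $A=B^*B$.
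\item Both $G$ and $H$ have a cyclic subgroup of finite index.
\end{enumerate}
\end{theorem}

Say that a group has the \emph{Fej\'er--Riesz property} if (a) holds with that group in place of $G\times H$. No degree bounds are required. The problem of describing such groups goes back, for $n=1$, to Netzer and Thom \cite{NT}. The property is known for free and virtually free groups \cite{McC,BT,NT}; see \cite{JKLM} for free products of finite groups with operator coefficients and degree bounds. For $\Z^2$ it is \cite[Theorem~1.1]{DKMV}, which extends the scalar theorem of Scheiderer \cite{Sch06}. It fails for $\Z^3$ \cite[Section~6]{Sch00}, and for $\Z_m^{*n}\times\Z_m^{*n}$ with $m,n\ge2$ and $(m,n)\neq(2,2)$ \cite{MSZ}; see also \cite{FKM}. Every negative example that we know of in the literature contains $\Z^3$ or $\F_2\times\F_2$, where $\F_2$ is the free group of rank two. This left a gap between the positive and the negative results, beginning with $\F_2\times\Z$.

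Two corollaries close this gap in the settings where it arose. By Corollary~\ref{c:graph}, the Fej\'er--Riesz theorem holds for partially commuting unitary variables if and only if each variable is required to commute with at most one other. Corollary~\ref{c:bell} completes the work of \cite{MSZ} and \cite[Corollary~4.2]{DKMV} on Bell scenarios, for any number of parties, measurements and outcomes. A third, Corollary~\ref{c:klm}, says when strict positivity can be dropped from the factorization theorem of Klep, Levenson and McCullough \cite{KLM}.

Section~\ref{s:examples} gives explicit scalar counterexamples on $\F_2\times\Z$, on the solvable Baumslag--Solitar groups and on Kazhdan groups. Such examples cannot treat an arbitrary product, since nothing is assumed about the subgroups of its factors. The general obstruction, developed in Section~\ref{s:main}, is homological: factorization forces certain modules of relations to be flat. The corollaries are in Section~\ref{s:cors}. We do not obtain a classification of all groups. In particular, the conjecture of \cite{NT} on hyperbolic surface groups is not addressed here.

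\section{Counterexamples}\label{s:examples}

All groups are countable. The group algebra $\C[\Gamma]$ carries the involution $\gamma^*=\gamma^{-1}$ and is contained in the full group $C^*$-algebra $C^*(\Gamma)$. For a square matrix $A$ over $\C[\Gamma]$, we write $A\succeq0$ if $A$ is positive semidefinite in every unitary representation or, equivalently, positive as a matrix over $C^*(\Gamma)$. The examples in this section rest on the observation that
\begin{equation}\label{e:zero}
 A=\sum_\nu b_\nu^*b_\nu\quad\text{and}\quad\langle\pi(A)\xi,\xi\rangle=0\qquad\text{imply}\qquad\pi(b_\nu)\xi=0\ \text{ for all }\nu.
\end{equation}

\subsection{A free group times $\Z$}
Let $u,v$ be free generators of $\F_2$, let $t$ generate $\Z$, and put
\[
 x=u+u^{-1},\qquad y=v+v^{-1},\qquad c=t+t^{-1},\qquad f=(x-c)^2-9.
\]

\begin{proposition}\label{p:F2Z}
The element $A=f^2+y^2+i(xy-yx)$ of $\C[\F_2\times\Z]$ satisfies $A\succeq0$, but is not a sum of hermitian squares.
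\end{proposition}

\begin{proof}
Positivity can be checked in irreducible representations. There $c$ is a number in $[-2,2]$, and $\|x\|\le2$. If $c\le0$, let $s=c+3$; then $f=(x-c+3)(x-s)$ and $x-c+3\succeq1$. If $c>0$, let $s=c-3$; then $f=(x-c-3)(x-s)$ and $x-c-3\preceq-1$. In both cases $f^2\succeq(x-s)^2$, so
\[
 A=\bigl(f^2-(x-s)^2\bigr)+(x-s+iy)^*(x-s+iy)\succeq0.
\]

Suppose $A=\sum b_\nu^*b_\nu$. Consider the complex curves
\[
 C_\pm=\{(t,u)\in(\C^\times)^2:\ u+u^{-1}=t+t^{-1}\pm3\}.
\]
They are irreducible, because the discriminant $(c\pm1)(c\pm5)$ of $u^2-(c\pm3)u+1$ is not a square in $\C(t)$. Each has infinitely many points with $|t|=|u|=1$. Such a point, together with $v=i$, defines a unitary character at which $f$, $y$ and hence $A$ vanish. By \eqref{e:zero}, all $b_\nu$ and $b_\nu^*$ vanish at these characters. By irreducibility, the Laurent polynomials in $t,u$ obtained from $b_\nu$ and $b_\nu^*$ by setting $v=i$ vanish on all of $C_+\cup C_-$.

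Choose $u_\pm$ with $u_\pm+u_\pm^{-1}=\pm3$, so that $(i,u_\pm)\in C_\pm$, and consider the non-unitary representation
\[
 t\mapsto\begin{pmatrix}i&0\\0&i\end{pmatrix},\qquad
 u\mapsto\begin{pmatrix}u_+&0\\0&u_-\end{pmatrix},\qquad
 v\mapsto\begin{pmatrix}i&1\\0&i\end{pmatrix}.
\]
It sends every $b_\nu$ and $b_\nu^*$ to a strictly upper triangular $2\times2$ matrix, so it sends $\sum b_\nu^*b_\nu$ to $0$. On the other hand $x\mapsto\operatorname{diag}(3,-3)$, $f\mapsto0$ and $y\mapsto2E_{12}$, where $E_{12}$ is the matrix unit. Thus $A\mapsto12iE_{12}\neq0$, a contradiction.
\end{proof}

The idea of placing an obstruction at nonreal points of a real curve of zeros is taken from Benoist's commutative examples in dimension three \cite{Ben}. Here it involves a pair of points over the same value of $t$.

\subsection{Baumslag--Solitar groups}
Let $\BS(1,k)=\langle a,t\mid tat^{-1}=a^k\rangle$ with $k\ge2$. Fix $\mu$ with $k^{-1/2}<\mu<1$, and put
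\[
 q=\tfrac1k(1+a+\dots+a^{k-1}),\qquad p=qt-\mu,\qquad\kappa=4(\mu-k^{-1/2})^{-2}.
\]

\begin{proposition}\label{p:BS}
The element $A=\kappa\,p^*p+i(a-a^{-1})$ of $\C[\BS(1,k)]$ satisfies $A\succeq0$, but is not a sum of hermitian squares.
\end{proposition}

\begin{proof}
In a unitary representation, let $w=|1-a|^{1/2}$. For $|z|=1$ we have $|q(z)|\le1$, and therefore $|1-z|\,|q(z)|^2\le|1-z^k|/k$. Since $t^{-1}|1-a^k|t=|1-a|$, it follows that $\|wqt\xi\|\le k^{-1/2}\|w\xi\|$ for every vector $\xi$. From $\mu w\xi=wqt\xi-wp\xi$ and $\|w\|\le\sqrt2$ we get
\[
 (\mu-k^{-1/2})\|w\xi\|\le\sqrt2\,\|p\xi\|.
\]
Hence $|\langle(a-a^{-1})\xi,\xi\rangle|\le2\|w\xi\|^2\le\kappa\|p\xi\|^2$, and $A\succeq0$.

Every group element has the form $a^rt^l$ with $r\in\Z[1/k]$ and $l\in\Z$. For $s\in\R$, define a representation on all sequences $\eta:\Z\to\C$ by
\[
 \bigl(\rho_s(a^rt^l)\eta\bigr)(j)=\exp(isrk^j)\,\eta(j+l).
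\]
It is unitary on $\ell^2(\Z)$. Write $\rho=\rho_{2\pi}$, and let $\rho'$ be the entrywise derivative of $\rho_s$ at $s=2\pi$. Let $\xi(j)=\mu^j$ for $j\ge0$, and $\xi(j)=0$ for $j<0$. Then $\rho(a)\xi=\xi$, and $\rho(p)\xi=0$ because $q(1)=1$ and $q(e^{2\pi i/k})=0$. Thus $\langle\rho(A)\xi,\xi\rangle=0$.

For $\beta>0$, let $\cE_\beta$ be the space of sequences that vanish for $j\ll0$ and are a constant multiple of $\beta^j$ for $j\gg0$. Since $\exp(2\pi irk^j)=1$ for large $j$, each $\rho(b)$ preserves $\cE_\beta$, and each $\rho'(b)$ maps $\cE_\mu$ into $\cE_{k\mu}$. For $\eta\in\cE_{k\mu}$ and $\zeta\in\cE_\mu$, define
\[
 [\eta,\zeta]=\sum_{j<J}\eta(j)\overline{\zeta(j)}+\frac{\eta(J)\overline{\zeta(J)}}{1-k\mu^2}\qquad(J\gg0).
\]
This does not depend on $J$, so it is unchanged when both sequences are shifted. Consequently $[\rho(b^*)\eta,\zeta]=[\eta,\rho(b)\zeta]$ for all $b$ in the group algebra.

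Define a linear functional by $\phi(b)=[\rho'(b)\xi,\xi]$. If $\rho(b)\xi=0$, then the product rule gives
\[
 \phi(b^*b)=[\rho(b^*)\rho'(b)\xi,\xi]=[\rho'(b)\xi,\rho(b)\xi]=0.
\]
So $\phi(p^*p)=0$, and by \eqref{e:zero} we would have $\phi(A)=0$ if $A$ were a sum of hermitian squares. But $\rho_s(i(a-a^{-1}))$ is multiplication by $-2\sin(sk^j)$, whose derivative at $s=2\pi$ is $-2k^j$ for $j\ge0$. Therefore $\phi(A)=-2/(1-k\mu^2)\neq0$.
\end{proof}

\subsection{Kazhdan groups}
For a finite generating set $s_1,\dots,s_m$ of a group $K$, let $d_K$ be the column with entries $s_j-1$. These entries generate the augmentation ideal $I_K$ as a left ideal of $\C[K]$. A group $\Gamma$ with Kazhdan's property (T) is finitely generated, and the spectrum of $\Delta=d_\Gamma^*d_\Gamma$ in $C^*(\Gamma)$ lies in $\{0\}\cup[\kappa,\infty)$ for some $\kappa>0$ \cite{BHV}. Ozawa \cite{Oza} proved that $\Delta^2-\kappa\Delta$ is a sum of hermitian squares for small $\kappa$. A slight change in this expression has the opposite effect.

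\begin{proposition}\label{p:T}
If $\Gamma$ has property {\rm(T)} and $g\in\Gamma$ has infinite order, then $A=(1-g)^*(\Delta-\kappa)(1-g)$ satisfies $A\succeq0$, but is not a sum of hermitian squares.
\end{proposition}

\begin{proof}
In every unitary representation, the range of $1-g$ is orthogonal to the invariant vectors, so $A\succeq0$. Suppose $A=\sum b_\nu^*b_\nu$. Applying \eqref{e:zero} to the trivial coset in $\ell^2(\Gamma/\langle g\rangle)$ gives $b_\nu=c_\nu(1-g)$ with $c_\nu\in\C[\Gamma]$. As $g$ has infinite order, $1-g$ and its adjoint can be cancelled. Hence $\Delta-\kappa=\sum c_\nu^*c_\nu$, which is false in the trivial representation.
\end{proof}

\section{An exact matricial Positivstellensatz on groups and its converse}\label{s:main}

Let $\mathcal F$ be the class of groups having a finite index subgroup that is a free product of finitely many copies of $\Z$ and $\Z^2$. The empty product is allowed, so $\mathcal F$ contains the finite groups.

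\begin{theorem}\label{thm:main}
Every group in $\mathcal F$ has the Fej\'er--Riesz property. Conversely, a group with the Fej\'er--Riesz property belongs to $\mathcal F$ if it is any of the following:
\begin{enumerate}[\rm(i)]
\item a direct product of two infinite finitely presented groups, in which case both factors are virtually cyclic;
\item a finitely generated Artin group;
\item a finitely presented group with a torsion-free solvable subgroup of finite index;
\item the fundamental group of a closed $3$-manifold;
\item a group with property {\rm(T)}, in which case it is finite.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} follows from the first assertion and (i). The proof proceeds as follows.
\begin{enumerate}
\item The property passes to subgroups, to overgroups of finite index and to free products. Together with \cite{DKMV}, this proves the first assertion.
\item On a group with the property, certain factorizations over $C^*(\Gamma)$ can be replaced by factorizations over $\C[\Gamma]$ that satisfy the same linear relations.
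\item By the equational criterion for flatness, this bounds the flat dimension of suitable modules by two. For a product of infinite finitely presented groups, the bound forces both factors to be virtually free.
\item The remaining groups outside $\mathcal F$ are excluded by the examples of Section~\ref{s:examples}.
\end{enumerate}

\begin{remark}
In \cite{DKMV}, dimension two is used to make a module projective, and this yields a factorization. Steps (2) and (3) run in the opposite direction, from factorization to a bound on the dimension.
\end{remark}

We use two standard algebraic facts. A finitely presented flat module is projective \cite[Theorem~4.30]{Lam}. By Dunwoody's theorem \cite{Dun}, a finitely generated group $K$ is virtually free if $I_K$ is a projective $\C[K]$-module.

\subsection{Subgroups and free products}

Let $\operatorname{Tr}A$ denote the trace of the coefficient of the identity $e$ in a square matrix $A$ over $\C[\Gamma]$. If $A\succeq0$ and $\operatorname{Tr}A=0$, then $A=0$, as one sees in the regular representation. Likewise, $B^*B=0$ implies $B=0$.

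The next lemma is the usual conditional expectation argument; compare \cite[Section~5]{SS}.

\begin{lemma}\label{l:sub}
Let $\Lambda$ be a subgroup of $\Gamma$. If $\Gamma$ has the Fej\'er--Riesz property, then so does $\Lambda$, and the same holds when only $1\times1$ matrices $A$ are considered. If $\Lambda$ has the Fej\'er--Riesz property and finite index, then $\Gamma$ has the property.
\end{lemma}

\begin{proof}
If $A\succeq0$ over $\C[\Lambda]$, then $A\succeq0$ over $\C[\Gamma]$. Write $A=B^*B$ and $B=\sum_jg_jB_j$, where the $g_j$ lie in distinct left cosets of $\Lambda$ and the $B_j$ are matrices over $\C[\Lambda]$. Keeping the terms supported on $\Lambda$ gives $A=\sum B_j^*B_j$.

Now let $g_1,\dots,g_l$ represent all left cosets, and let $A\succeq0$ be an $n\times n$ matrix over $\C[\Gamma]$. Write $Ag_j=\sum_ig_iA_{ij}$ with $A_{ij}$ over $\C[\Lambda]$. The value of the block matrix $(A_{ij})$ in a representation of $\Lambda$ is the value of $A$ in the induced representation. So $(A_{ij})\succeq0$, and $(A_{ij})=B^*B$ for some $B$. If $\mathbf g$ is the block column with entries $g_j^{-1}I_n$, then $lA=\sum_{i,j}g_iA_{ij}g_j^{-1}=(B\mathbf g)^*(B\mathbf g)$.
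\end{proof}

The following proof adapts the separation and extension method used for free groups in \cite{McC,BT,NT}. The closest earlier work on free products is \cite{JKLM}.

\begin{proposition}\label{p:free}
If $G_1$ and $G_2$ have the Fej\'er--Riesz property, then so does $G_1*G_2$.
\end{proposition}

\begin{proof}
Let $A\succeq0$ be an $n\times n$ matrix over $\C[G_1*G_2]$. Choose a finite set $\Omega$ of reduced words that contains $e$ and the support of $A$, and is closed under deleting the first letter. Let $T_i$ be the set of words in $\Omega$ that do not begin with a letter from $G_i$. Each $\omega\in\Omega$ is uniquely of the form $g\tau$ with $g\in G_i$ and $\tau\in T_i$.

Consider block matrices $P=(P_{\tau\tau'})_{\tau,\tau'\in T_i}$ with blocks in $\Mat n{\C[G_i]}$. Let $\cW_i$ be the span of those of the form $E_{\tau\tau'}\otimes X\otimes g^{-1}g'$, where $X\in\Mat n\C$ and $g\tau,g'\tau'\in\Omega$. This is a finite-dimensional self-adjoint space containing the identity. The map
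\[
 \Phi_i(P)=\sum_{\tau,\tau'\in T_i}\tau^{-1}P_{\tau\tau'}\tau'
\]
sends $\cW_i$ into $\mathcal V=\Mat n\C\otimes\operatorname{span}(\Omega^{-1}\Omega)$ and preserves $\operatorname{Tr}$. The elements $P\succeq0$ of $\cW_i$ with bounded trace form a compact set. Therefore the cone
\[
 \mathcal C=\{\Phi_1(P_1)+\Phi_2(P_2):\ P_i\in\cW_i,\ P_i\succeq0\}
\]
is closed. Each of its elements is a hermitian square, since $P_1$ and $P_2$ are. It remains to show that $A\in\mathcal C$.

If not, there is a hermitian linear functional $\phi$ on $\mathcal V$ that is nonnegative on $\mathcal C$ and has $\phi(A)<0$. By Krein's extension theorem, $\phi\circ\Phi_i$ extends from $\cW_i$ to a positive functional on the matrix algebra over $C^*(G_i)$. The GNS construction gives a unitary representation $\pi_i$ of $G_i$ on a separable space $\cH_i$, and vectors $\xi^i_{\tau,a}$ for $\tau\in T_i$ and $1\le a\le n$, that represent this functional. Put $\xi^i_{\omega,a}=\pi_i(g)\xi^i_{\tau,a}$ for $\omega=g\tau\in\Omega$. Then
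\begin{equation}\label{e:gram}
 \langle\xi^i_{\omega',b},\xi^i_{\omega,a}\rangle=\phi(E_{ab}\otimes\omega^{-1}\omega')\qquad(\omega,\omega'\in\Omega).
\end{equation}
The right side does not depend on $i$. After adding infinitely many copies of the trivial representation to each $\pi_i$, we can therefore identify $\cH_1$ with $\cH_2$ so that $\xi^1_{\omega,a}=\xi^2_{\omega,a}=:\xi_{\omega,a}$.

Let $\pi$ be the resulting representation of $G_1*G_2$. Induction on the length of $\omega\in\Omega$ gives $\pi(\omega)\xi_{e,a}=\xi_{\omega,a}$. With $\xi=(\xi_{e,a})_a$, equation \eqref{e:gram} now yields $\langle\pi(A)\xi,\xi\rangle=\phi(A)<0$, a contradiction.
\end{proof}

\subsection{Factorization forces flatness}

Throughout this subsection $\Gamma$ has the Fej\'er--Riesz property, $R=\C[\Gamma]$, and $R^n$ is the left module of row vectors.

\begin{lemma}\label{l:factor}
Let $Z$ and $B$ be matrices over $R$, and suppose $Z=ZTB$ for a matrix $T$ over $C^*(\Gamma)$. Then there are matrices $X,Y$ over $R$ and a number $c>0$ such that
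\[
 Z=XY,\qquad XX^*=ZZ^*,\qquad Y^*Y=cB^*B.
\]
In particular, for matrices $C,D$ over $R$, if $CZ=0$ then $CX=0$, and if $BD=0$ then $YD=0$.
\end{lemma}

\begin{proof}
For $c>\|T\|^2$,
\[
 \begin{pmatrix}cB^*B&Z^*\\Z&ZZ^*\end{pmatrix}
 =\begin{pmatrix}B^*(c-T^*T)B&0\\0&0\end{pmatrix}
 +\begin{pmatrix}TB&Z^*\end{pmatrix}^*\begin{pmatrix}TB&Z^*\end{pmatrix}\succeq0.
\]
The left side has entries in $R$, so it equals $\begin{pmatrix}Y&X^*\end{pmatrix}^*\begin{pmatrix}Y&X^*\end{pmatrix}$ for some $X,Y$ over $R$. Comparing blocks gives the three identities. The last assertion follows from $(CX)(CX)^*=(CZ)(CZ)^*$ and $(YD)^*(YD)=c(BD)^*(BD)$.
\end{proof}

The matrix $T$ will come from a large parameter, as in Novikov's deformation of a chain complex.

\begin{proposition}\label{p:flat}
Let $K$ be a subgroup of $\Gamma$ with $m$ generators, and let $d=d_K$. Suppose $\sigma\in R$ and $J\in\Mat mR$ satisfy $d\sigma=Jd$. Then, for all large real $\lambda$, the module
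\[
 V=R\big/\bigl(R^md+R(\lambda-\sigma)\bigr)
\]
satisfies $\Tor^R_j(W,V)=0$ for all $j\ge3$ and all right $R$-modules $W$.
\end{proposition}

\begin{proof}
Put
\[
 D=\begin{pmatrix}d\\\lambda-\sigma\end{pmatrix},\qquad B=\begin{pmatrix}\lambda I_m-J&-d\end{pmatrix},\qquad N=\{z\in R^{m+1}:zD=0\}.
\]
Then $BD=0$, and there is an exact sequence $0\to N\to R^{m+1}\to R\to V\to0$. So it suffices to show that $N$ is flat.

The square matrix $\binom{B}{D^*}$ differs from $\lambda I_{m+1}$ by a matrix that does not depend on $\lambda$. For large $\lambda$ it is therefore invertible over $C^*(\Gamma)$, and so is $Q=B^*B+DD^*$. Since $BD=0$, the matrices $Q$ and $B^*B$ commute. If $Z$ is any matrix with rows in $N$, then $ZQ=ZB^*B$, and hence
\[
 Z=Z\,(Q^{-1}B^*)\,B.
\]

Now let $CZ=0$ be a linear relation among the rows of $Z$, where $C$ is a row over $R$. Lemma~\ref{l:factor} gives $Z=XY$ with $CX=0$ and $YD=0$. The last equation says that the rows of $Y$ lie in $N$. The existence of such $X,Y$ for every relation $CZ=0$ is the equational criterion for flatness \cite[Theorem~4.24]{Lam}.
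\end{proof}

Call $\Gamma$ an \emph{ascending extension} of a subgroup $K$ if it is generated by $K$ and an element $t$ with $t^{-1}Kt\subseteq K$, and there is a homomorphism $\Gamma\to\Z$ that kills $K$ and sends $t$ to $1$. Semidirect products $K\rtimes\Z$ are examples.

\begin{corollary}\label{c:hnn}
If $\Gamma$ is an ascending extension of a finitely generated subgroup, then $H_j(\Gamma,W)=0$ for all $j\ge3$ and all $\C[\Gamma]$-modules $W$.
\end{corollary}

\begin{proof}
The entries of $t^{-1}d_Kt$ lie in $I_K$, so $d_Kt=Jd_K$ for some $J$. Apply Proposition~\ref{p:flat} with $\sigma=t$. Here $V$ is the one-dimensional module given by the character $\chi$ with $\chi(K)=1$ and $\chi(t)=\lambda$. Thus $\Tor_j^R(W,V)$ is the $j$-th homology of $\Gamma$ with coefficients in $W$ twisted by $\chi$. Every module is such a twist.
\end{proof}

\begin{corollary}\label{c:product}
If $\Gamma=G\times H$, where $G$ is finitely presented and $H$ is infinite and finitely generated, then $G$ is virtually free.
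\end{corollary}

\begin{proof}
Let $\sigma=\sum(h+h^{-1})$, summed over a finite generating set of $H$. It commutes with $d_G$, so Proposition~\ref{p:flat} applies with $K=G$ and $J=\sigma I_m$. Take $\lambda$ large and put $\tau=\lambda-\sigma$. As a module over $R=\C[G]\otimes\C[H]$,
\[
 V=\C\otimes V_H,\qquad V_H=\C[H]/\C[H]\tau.
\]

The $\C[H]$-module $V_H$ is not flat. Otherwise it would be projective, so $\C[H]\tau$ would be a direct summand of $\C[H]$, and $\tau b\tau=\tau$ for some $b\in\C[H]$. But $\tau$ is invertible in $\ell^1(H)$, so this forces $b=\sum_{j\ge0}\lambda^{-j-1}\sigma^j$. This series has a positive coefficient at every element of the infinite group $H$, so it does not lie in $\C[H]$.

Choose $W'$ with $\Tor_1^{\C[H]}(W',V_H)\neq0$. For every right $\C[G]$-module $W$, the K\"unneth formula \cite[Theorem~XI.3.1]{CE} shows that
\[
 \Tor_2^{\C[G]}(W,\C)\otimes\Tor_1^{\C[H]}(W',V_H)
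\]
is a direct summand of $\Tor_3^R(W\otimes W',V)=0$. Hence $\Tor_1^{\C[G]}(W,I_G)=\Tor_2^{\C[G]}(W,\C)=0$ for all $W$, so $I_G$ is flat. It is finitely presented because $G$ is, and so it is projective. Dunwoody's theorem completes the proof.
\end{proof}

\subsection{Final step in the proof of Theorem~\ref{thm:main}}

The group $\Z^2$ has the Fej\'er--Riesz property by \cite[Theorem~1.1]{DKMV}. By Lemma~\ref{l:sub} and Proposition~\ref{p:free}, so does every group in $\mathcal F$.

Conversely, let $\Gamma$ have the property. By Lemma~\ref{l:sub}, so do its subgroups. In particular, $\Gamma$ contains neither $\Z^3$ \cite[Section~6]{Sch00} nor $\F_2\times\Z$ (Proposition~\ref{p:F2Z}). It contains no $\BS(1,k)$ with $|k|\ge2$ either, by Proposition~\ref{p:BS} and because $\BS(1,k)$ contains $\BS(1,k^2)$. Note also that a central extension by $\Z$ of a group containing $\F_2$ contains $\F_2\times\Z$.

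\smallskip
(i) By Corollary~\ref{c:product}, both factors are virtually free. Being infinite, both contain $\Z$. Hence neither contains $\F_2$, so both are virtually cyclic and $\Gamma$ is virtually $\Z^2$.

\smallskip
(ii) A subset of the standard generators of an Artin group generates the Artin group defined by the relations among them \cite{vdL}. Suppose two generators satisfy a braid relation of length $l\ge3$. They generate a central extension by $\Z$ of $\Z_2*\Z_l$ (for odd $l$) or of $\Z*\Z_{l/2}$ (for even $l$). These free products contain $\F_2$, so this case is excluded, and all defining relations are commutations. A generator commuting with two others would give a subgroup $\Z^3$ or $\F_2\times\Z$. So each generator commutes with at most one other, and $\Gamma$ is a free product of copies of $\Z$ and $\Z^2$.

\smallskip
(iii) We may assume that $\Gamma$ is infinite, torsion-free and solvable. Replacing it by the last term of finite index in its derived series, we may also assume that it maps onto $\Z$. By Bieri and Strebel \cite[Theorem~A]{BS}, a finitely presented group that maps onto $\Z$ and does not contain $\F_2$ is an ascending extension of a finitely generated subgroup $K$. The homological dimension of a solvable group over $\C$ equals its Hirsch length \cite{Sta}. So by Corollary~\ref{c:hnn}, $\Gamma$ has Hirsch length at most two, and $K$ has Hirsch length at most one.

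If $K$ is trivial, then $\Gamma=\Z$. Otherwise, the last nontrivial term of the derived series of $K$ is torsion-free abelian of rank one. The quotient by it is a finitely generated solvable torsion group, hence finite. So $K$ is torsion-free and virtually cyclic, that is, $K\cong\Z$. Thus $\Gamma\cong\BS(1,k)$ for some $k\neq0$. This forces $k=\pm1$, and $\Gamma$ is virtually $\Z^2$.

\smallskip
(iv) Passing to a double cover, we may assume that the manifold is orientable. If none of its prime summands is aspherical, then $\Gamma$ is a free product of finite groups and copies of $\Z$, and is virtually free. Suppose that a summand $M$ is aspherical, so that $\pi_1(M)$ is a subgroup of $\Gamma$. By geometrization and the virtual fibering theorems \cite{Agol,PW} (see \cite{AFW}), one of the following holds.
\begin{itemize}
\item A finite cover of $M$ is a surface bundle over the circle. Its fundamental group is of the form $K\rtimes\Z$ with $K$ finitely generated, and has nonzero $H_3$ with coefficients in $\C$. This contradicts Corollary~\ref{c:hnn}.
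\item Either $M$ or a piece of its JSJ decomposition is Seifert fibered over a hyperbolic orbifold. Then $\Gamma$ contains a central extension by $\Z$ of a group containing $\F_2$, which is impossible.
\end{itemize}

\smallskip
(v) Let $d=d_\Gamma$ have $m$ entries, and let $R=\C[\Gamma]$. Because of the spectral gap of $\Delta=d^*d$, functional calculus gives $E\in C^*(\Gamma)$ with $d=dE\Delta=d(Ed^*)d$. Lemma~\ref{l:factor}, with $Z=B=d$, gives $d=XY$ and $Y^*Y=c\Delta$, where $rX=0$ for every $r\in R^m$ with $rd=0$. The column $Y$ vanishes in the trivial representation, so $Y=Y'd$ for a matrix $Y'$ over $R$. Then
\[
 I_\Gamma\to R^m,\qquad rd\mapsto rXY',
\]
is a well-defined module map. Since $XY'd=d$, it splits the surjection $R^m\to I_\Gamma$, $r\mapsto rd$. So $I_\Gamma$ is projective and $\Gamma$ is virtually free. A virtually free group with property (T) is finite \cite{BHV}. \hfill$\qed$

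\section{Corollaries}\label{s:cors}

Three consequences follow. The first two are complete classifications, and in both of them failure already occurs for scalar polynomials.

For a finite simple graph $\mathcal G$ with vertices $1,\dots,g$, let
\[
 \Gamma_{\mathcal G}=\langle u_1,\dots,u_g\mid u_iu_j=u_ju_i\text{ whenever $i$ and $j$ are adjacent}\rangle.
\]
An element of $\C[\Gamma_{\mathcal G}]$ is a trigonometric polynomial in unitary variables that commute along the edges of $\mathcal G$. Graphs without edges give the free Fej\'er--Riesz theorem, and a single edge gives the bivariate one.

\begin{corollary}\label{c:graph}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every matrix $A\succeq0$ over $\C[\Gamma_{\mathcal G}]$ factors as $B^*B$.
\item Every element $A\succeq0$ of $\C[\Gamma_{\mathcal G}]$ is a sum of hermitian squares.
\item Every vertex of $\mathcal G$ has at most one neighbor.
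\end{enumerate}
\end{corollary}

\begin{proof}
If (c) holds, then $\Gamma_{\mathcal G}\in\mathcal F$, which gives (a). Clearly (a) implies (b). If (c) fails, then $\Gamma_{\mathcal G}$ contains $\Z^3$ or $\F_2\times\Z$. Both have scalar counterexamples, so (b) fails by Lemma~\ref{l:sub}.
\end{proof}

Next, consider a Bell scenario with finitely many parties, each having finitely many measurements with at least two outcomes. Its algebra of observables is $\C[\Gamma_1\times\dots\times\Gamma_p]$, where $\Gamma_j$ is a free product with one factor $\Z_l$ for each $l$-outcome measurement of the $j$-th party. When there are two parties with the same number of measurements, and all measurements have the same number of outcomes, the following is the combination of \cite{MSZ} and \cite[Corollary~4.2]{DKMV}.

\begin{corollary}\label{c:bell}
Every positive semidefinite element of the algebra of a Bell scenario is a sum of hermitian squares if and only if
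\begin{enumerate}[\rm(a)]
\item at most one party has more than one measurement, or
\item exactly two parties have more than one measurement, and each of these two has exactly two measurements, both with two outcomes.
\end{enumerate}
In these cases the same is true of matrices over the algebra.
\end{corollary}

\begin{proof}
The group $\Gamma_j$ is virtually free. It is finite for one measurement, is virtually $\Z$ for two measurements with two outcomes, and contains $\F_2$ otherwise. So the product is virtually free in case (a) and virtually $\Z^2$ in case (b), and Theorem~\ref{thm:main} applies. In every other case it contains $\Z^3$ or $\F_2\times\Z$, and Lemma~\ref{l:sub} gives a scalar counterexample.
\end{proof}

Corollary~\ref{c:bell} concerns all elements of the algebra; the counterexamples need not have degree one in each party's measurements.

Finally, \cite[Theorem~1.1]{KLM} factors every strictly positive matrix over $\C[\Z_2^{*g}\times Y]$, for any finitely generated group $Y$. Since $\Z_2^{*g}$ is virtually cyclic for $g=2$ and contains $\F_2$ for $g\ge3$, Theorem~\ref{thm:intro} shows when strictness is needed, with no degree bounds imposed.

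\begin{corollary}\label{c:klm}
Let $g\ge2$, and let $Y$ be an infinite finitely presented group. Every positive semidefinite matrix over $\C[\Z_2^{*g}\times Y]$ is a hermitian square if and only if $g=2$ and $Y$ is virtually cyclic.
\end{corollary}

\end{document}
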